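\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{prp}[result]{Proposition}
\newtheorem{lem}[result]{Lemma}

\title[Induced subgraphs with degrees $1$ modulo $k$]{A sharp one-sided bound for induced subgraphs with degrees $1$ modulo $k$ in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hunter showed that every $n$-vertex bipartite graph without isolated vertices has an induced subgraph of order at least $(1/3-o_k(1))n/k$ in which all degrees are $1$ modulo $k$. We raise the constant from $1/3$ to $1/2$. In fact we find such a subgraph of order at least $(1-o_k(1))m/k$, where $m$ counts all vertices of one class together with the vertices of degree $e^{o(k)}$ in the other. This is asymptotically sharp, even when the second class is negligible. In particular, the optimal constant is $1$ for graphs of average degree $e^{o(k)}$.
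\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and an integer $k\ge2$, let $f(G,1,k)$ be the largest number of vertices in an induced subgraph of $G$ whose degrees are all congruent to $1$ modulo $k$. For $k=2$ this is the odd counterpart of Gallai's theorem on even induced subgraphs (see \cite[Problem~5.17]{lovasz}). Ferber and Krivelevich \cite{FK} proved that $f(G,1,2)=\Omega(|G|)$ whenever $\delta(G)\ge1$, and Zeng \cite{zeng} recently obtained the constant $1/5$.

Our subject is the bipartite case with $k$ large. Write $c(k)$ for the infimum of $f(G,1,k)/|G|$ over bipartite graphs $G$ with $\delta(G)\ge1$. Scott \cite{scott2} showed that $0<c(k)\le1/k$, the upper bound coming from $K_{k,k}$, and conjectured that $1/k$ is the right order of magnitude. Hunter proved this.

\begin{thm}[\cite{hunter}]\label{old}
We have $c(k)=\Omega(1/k)$. More precisely, $c(k)\ge(1/3-o_k(1))/k$.
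\end{thm}

\noindent Hunter also raised the question of whether $c(k)=1/k$. The later progress we know of concerns $k=2$, where $65/256\le c(2)\le3/7$. The lower bound is due to Guo, Gutin, Hao, Shi, Zhang and Zhou \cite{guo}, and the upper bound to Wang and Wu \cite{WW}. For large $k$ we improve Theorem~\ref{old} as follows. All implied constants in this note are absolute.

\begin{thm}\label{half}
For $k\ge2$ we have $c(k)\ge 1/(2k+O(\sqrt k))$.
\end{thm}

\noindent This follows from the next result, on taking $V_1$ to be the larger class and $D=2$.

\begin{thm}\label{main}
Let $k,D\ge2$, and let $G$ be a bipartite graph with classes $V_1,V_2$ and $\delta(G)\ge1$. Then
\[
f(G,1,k)\ \ge\ \frac{|V_1|+|\{v\in V_2:\deg(v)\le D\}|}{k+O(\sqrt k+\log D)}.
\]
\end{thm}

Thus every vertex contributes at the optimal rate $(1-o_k(1))/k$, apart from vertices of exponentially large degree in one class of our choice. For example, if $G$ has $n$ vertices and average degree $\bar d$, then at most $n/k$ vertices have degree above $k\bar d$, and so
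\[
f(G,1,k)\ge \frac{n}{k+O(\sqrt k+\log\bar d)}.
\]
For $\bar d=e^{o(k)}$ this asymptotically matches $K_{k,k}$.

The graph $K_{k,k}$ does not rule out a better bound in terms of $|V_1|$ alone, as it has $f(G,1,k)=2|V_1|/k$. A different construction does.

\begin{thm}\label{sharp}
For every $k\ge2$ and $\ep>0$ there is a bipartite graph $G$ with $\delta(G)\ge1$, $|V_2|\le\ep|V_1|$ and $f(G,1,k)\le(1/k+\ep)|V_1|$.
\end{thm}

\noindent So the best constant in terms of the larger class is $(1+o_k(1))/k$. For $k=2$ it is known to be $1/2$, by the bound of Scott \cite{scott} and a construction in \cite{guo}.

We keep the nested dominating sets, random sampling and dyadic pigeonholing of \cite{scott2,hunter}. That argument splits $V_1$ into a part handled by an induced matching and a part handled by a random choice, and takes the better of the two subgraphs. We use both at once. The obstacle is the set of edges between them, and our main step (Lemma~\ref{heavy}) shows that too many such edges would produce a larger subgraph of another kind. To attach new vertices to an existing subgraph we use a zero-sum theorem, which plays a role similar to that of linear algebra over $\mathbb F_2$ in \cite{guo}.

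\section{Proof of Theorem \ref{main}}

Throughout, $f=f(G,1,k)$, congruences are modulo $k$, and $d_X(v)=|N(v)\cap X|$. A set $H\subset V(G)$ is \emph{good} if $d_H(v)\equiv1$ for all $v\in H$. A \emph{$p$-random} subset contains each element independently with probability $p$.

We begin with three standard tools. The first is a Fourier estimate of the kind used in \cite{scott2,FHK,hunter}.

\begin{prp}\label{equi}
Let $\xi$ be a sum of independent $\{0,1\}$-valued random variables. Then $|\P(\xi\equiv r)-1/k|\le\exp(-8\operatorname{Var}(\xi)/k^2)$ for every $r$.
\end{prp}

\begin{proof}
Let $\omega=e^{2\pi i/k}$ and $1\le t<k$. A summand $\eta$ with mean $p$ satisfies
\[
|\E\omega^{t\eta}|^2=1-4p(1-p)\sin^2(\pi t/k)\le\exp(-16p(1-p)/k^2).
\]
Hence $|\E\omega^{t\xi}|\le\exp(-8\operatorname{Var}(\xi)/k^2)$. Now use $\P(\xi\equiv r)=\frac1k\sum_{t=0}^{k-1}\omega^{-tr}\E\omega^{t\xi}$.
\end{proof}

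Call such a sum \emph{mixed} if its variance is at least $k^3/8$. It then takes each residue with probability at least $1/k-1/k^2\ge1/(2k)$. In particular, for $p\le1/2$, the size of a $p$-random subset of a set with at least $k^3/p$ elements is mixed.

The second tool is the dyadic argument of \cite{hunter}.

\begin{prp}\label{dyadic}
For every finite set $Y$ and $\Delta\ge2$ there is a random subset $U\subset Y$ such that $\P(|U\cap Y_0|=1)=\Omega(1/\log\Delta)$ for each $Y_0\subset Y$ with $1\le|Y_0|\le\Delta$.
\end{prp}

\begin{proof}
Pick $i\in\{0,\dots,\lceil\log_2\Delta\rceil\}$ uniformly and let $U$ be $2^{-i}$-random. If $|Y_0|=d$, then given $i=\lceil\log_2d\rceil$ the probability is $d2^{-i}(1-2^{-i})^{d-1}\ge1/(2e)$.
\end{proof}

The third is a theorem of van Emde Boas and Kruyswijk, in the form proved by Meshulam \cite{meshulam}: if $\Gamma$ is a finite abelian group of exponent $m$, then any sequence of more than $m(1+\log(|\Gamma|/m))$ elements of $\Gamma$ has a nonempty subsequence with sum zero. We need only the following consequence.

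\begin{prp}\label{zero}
For any $X,Y\subset V(G)$ there is $X'\subset X$ with $|X\setminus X'|\le k^2|Y|$ and $d_{X'}(y)\equiv0$ for all $y\in Y$.
\end{prp}

\begin{proof}
We may assume $Y\ne\emptyset$. Associate with $x\in X$ the indicator vector of $N(x)\cap Y$ in $\mathbb Z_k^Y$, and let $X'$ be a maximal subset with sum zero. No nonempty subset of $X\setminus X'$ has sum zero, so $|X\setminus X'|\le k(1+(|Y|-1)\log k)\le k^2|Y|$.
\end{proof}

Next we recall the nested dominating sets. Suppose $X$ and $Y$ lie in opposite classes and every vertex of $X$ has a neighbor in $Y$. Put $W_0=Y$. For $i\ge1$, let $W_i$ be a minimal subset of $W_{i-1}$ dominating $X\setminus(S_1\cup\dots\cup S_{i-1})$. By minimality, each $w\in W_i$ has a neighbor $s_i(w)$ in that set with no other neighbor in $W_i$. Let $S_i=s_i(W_i)$. We call this a \emph{chain for $(X,Y)$}.

The vertices $s_i(w)$ are all distinct. Each vertex of $S_1\cup\dots\cup S_j$ has at most one neighbor in $W_j$, and every other vertex of $X$ has at least one. Moreover,
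\[
N(s_i(w))\cap W_j=\{w\}\qquad\text{whenever $w\in W_j$ and $i\le j$.}
\]
So for $j'\le j$ with $j'\equiv1$, the vertices $w,s_1(w),\dots,s_{j'}(w)$, over all $w\in W_j$, form a good set. We can always take $j'=1$, and for $j>k$ we can take $j'\ge j/2$. Therefore
\begin{equation}\label{sizes}
|W_j|\le f/2\quad(j\ge1),\qquad\qquad |W_j|\le2f/j\quad(j>k).
\end{equation}

\begin{lem}\label{low}
Suppose every vertex of $X$ has between $1$ and $\Delta$ neighbors in $Y$, where $\Delta\ge2$. Then a chain for $(X,Y)$ satisfies
\[
|X|\le\sum_{j=1}^k|W_j|+O(f\log\Delta)\le k|W_1|+O(f\log\Delta).
\]
\end{lem}

\begin{proof}
Let $X'=X\setminus(S_1\cup\dots\cup S_k)$. By Proposition~\ref{dyadic} there is $U\subset W_k$ such that $T=\{x\in X':d_U(x)=1\}$ has size $\Omega(|X'|/\log\Delta)$. Adding a suitable number of $s_1(u),\dots,s_{k-1}(u)$ for each $u\in U$ turns $T\cup U$ into a good set. Hence $|T|\le f$.
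\end{proof}

The next lemma converts a small good set into a large one. Given a chain, an integer $1\le j\le k$ and a good set $H$, say that $z\in W_j$ is \emph{$j$-ripe} for $H$ if
\begin{enumerate}
\item[(i)] none of $s_1(z),\dots,s_j(z)$ has a neighbor in $H$, and
\item[(ii)] $d_H(z)+i\equiv1$ for some integer $i\in[j/2,j]$.
\end{enumerate}
If $H$ is random and $d_H(z)$ is mixed, then (ii) holds with probability at least $j/(4k)$.

\begin{lem}\label{ripe}
Let $H$ be a random good set with $\E|H|=O(f/k^3)$. If every vertex of a fixed set $Z\subset W_j$ is $j$-ripe for $H$ with probability at least $\rho>0$, then $|Z|=O(f/(\rho j))$.
\end{lem}

\begin{proof}
Fix an outcome of $H$, and let $R$ be the set of $j$-ripe vertices. Every vertex of $H$ has a neighbor in $H$, so by (i) none of $z,s_1(z),\dots,s_j(z)$ lies in $H$ when $z\in R$. Proposition~\ref{zero} gives $U\subset R$ with $|U|\ge|R|-k^2|H|$ and $d_U(h)\equiv0$ for all $h\in H$.

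Add to $H$ each $u\in U$ together with $s_1(u),\dots,s_i(u)$, where $i=i(u)$ is as in (ii). The degrees of the vertices of $H$ are unchanged modulo $k$, each $u$ has degree $d_H(u)+i\equiv1$, and the other new vertices have degree $1$. The resulting set is good, so $|U|j/2\le f$. Thus $|R|\le2f/j+k^2|H|$. Taking expectations, and using $j\le k$, gives $\rho|Z|=O(f/j)$.
\end{proof}

From now on $W_j,S_j,s_j$ refer to one fixed chain for $(V_1,V_2)$. We put $W=W_{k^7}$, so that $|W|\le2f/k^7$ by \eqref{sizes}. The following lemma is the main step.

\begin{lem}\label{heavy}
Let $Y\subset W$, and let $T\subset V_1$ be such that $d_W(v)\ge2$ and $d_Y(v)\equiv1$ for all $v\in T$. Then $|T|\le f$, and the sets $Z_j=\{z\in W_j\setminus W:d_T(z)\ge k^6\}$ satisfy
\[
\sum_{j=1}^k|Z_j|=O(\sqrt kf).
\]
\end{lem}

\begin{proof}
Let $m=k^4+1$, so that $km\le k^7$. For $w\in W$ and $1\le\ell\le m$, define the \emph{block}
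\[
P_\ell(w)=\{s_i(w):(\ell-1)k<i\le\ell k\}.
\]
The blocks with a given $\ell$ form \emph{layer $\ell$}. A vertex of $P_\ell(w)$ has $w$ as its only neighbor in $W$, so the blocks avoid $T$. For any $T_0\subset T$ and any $\ell$, we can complete $T_0\cup Y$ to a good set by adding fewer than $k$ vertices from each $P_\ell(y)$ with $y\in Y$. In particular $|T|\le f$.

Fix $j\le k$. We will show that
\begin{equation}\label{Zj}
|Z_j|=O\left(\frac{kf}{j^2}+\frac{f\log k}{j}\right).
\end{equation}
This suffices: using $|Z_j|\le f$ for $j\le\sqrt k$ and \eqref{Zj} for the other $j$ bounds the sum by $O(f(\sqrt k+\log^2k))=O(\sqrt kf)$.

We apply Lemma~\ref{ripe} to good sets $H$ with $H\cap V_2\subset W_j$. For such $H$, condition (i) holds automatically for all $z\in W_j\setminus H$. Say that $z$ \emph{splits} a block if it is adjacent to some but not all of its vertices. We count the vertices of $Z_j$ in three cases.

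\smallskip\noindent\emph{Case 1: $z$ splits a block in at least $m/2$ of the layers.} Let $H$ consist of $W$ and one uniformly random vertex from every block, chosen independently. This set is good because $m\equiv1$, and $|H|=(m+1)|W|=O(f/k^3)$. Each block split by $z$ contributes at least $1/(2k)$ to the variance of $d_H(z)$, so $d_H(z)$ is mixed. By Lemma~\ref{ripe}, there are $O(kf/j^2)$ such $z$.

\smallskip
By averaging, there is a layer $\ell$ such that at least half of the remaining vertices of $Z_j$ split no block of that layer. Fix this $\ell$. It is enough to count those vertices.

\smallskip\noindent\emph{Case 2: $z$ has no neighbor in layer $\ell$.} Let $T_0$ be a $k^{-3}$-random subset of $T$, and complete $T_0\cup Y$ to a good set $H$ using layer $\ell$. Then $\E|H|\le f/k^3+k|W|=O(f/k^3)$. Also $d_H(z)=d_{T_0}(z)$ is mixed, since $d_T(z)\ge k^6$. Again there are $O(kf/j^2)$ such $z$.

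\smallskip\noindent\emph{Case 3: $z$ splits no block of layer $\ell$, and is complete to at least one.} Let $R$ be the set of these vertices. Take a minimal $C\subset W$ such that
\[
C(z)=\{w\in C:P_\ell(w)\subset N(z)\}
\]
is nonempty for every $z\in R$. By minimality, for each $w\in C$ there is $z_w\in R$ with $C(z_w)=\{w\}$.

Given $C'\subset C$ and $i\in\{0,j\}$, let $t\in\{1,\dots,k\}$ satisfy $t+i\equiv1$. Form $H$ by taking, for each $w\in C'$, the vertices $z_w,s_1(z_w),\dots,s_i(z_w)$ and $t$ vertices of $P_\ell(w)$. Then $H$ induces disjoint stars whose centers $z_w$ have degree $t+i$. So $H$ is good, and $|H|\le(2k+1)|W|=O(f/k^3)$. Every $z\in R$ which is not one of the $z_w$ lies outside $H$ and satisfies
\[
d_H(z)=t\,|C(z)\cap C'|.
\]

For those $z$ with $|C(z)|\ge2k^3$, take $i=0$, so that $t=1$, and let $C'$ be $\frac12$-random. Then $d_H(z)$ is mixed, so there are $O(kf/j^2)$ such $z$. For the others, take $i=j$ and choose $C'$ by Proposition~\ref{dyadic} with $\Delta=2k^3$. With probability $\Omega(1/\log k)$ we have $|C(z)\cap C'|=1$, in which case $d_H(z)+j\equiv1$ and $z$ is $j$-ripe. So there are $O(f\log k/j)$ such $z$. Finally, the vertices $z_w$ number at most $|W|\le2f/k^7$. This proves \eqref{Zj}.
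\end{proof}

We now turn to the low-degree vertices of $V_2$. Set
\[
B=\{v\in V_2:\deg(v)\le D\},\qquad F=\{v\in V_1:d_{W_1}(v)\ge k^8D\},
\]
and write $\Err=(\sqrt k+\log D)f$ for the permitted error.

\begin{lem}\label{matching}
There is an induced matching $M$ between $V_1\setminus F$ and $B\setminus N(F)$ whose number of edges satisfies $|B|\le k|M|+O(\Err)$.
\end{lem}

\begin{proof}
Take a chain for $(B\setminus N(F),V_1\setminus F)$, and let $M$ be the induced matching given by its first step. Lemma~\ref{low} gives $|B\setminus N(F)|\le k|M|+O(\Err)$. It remains to show that $|B\cap N(F)|=O(\Err)$.

Let $W'_j,s'_j$ be a chain for $(B\cap N(F),F)$. Let $Y$ be a $p$-random subset of $W_1$ with $p=1/(k^5D)$, and put $H=Y\cup s_1(Y)$. Then $H$ is good and $\E|H|\le pf$. Consider $z\in W'_j$ with $j\le k$. The vertices $s'_1(z),\dots,s'_j(z)$ have at most $kD$ neighbors in total, and each of these lies in $H$ with probability at most $p$. So (i) fails with probability at most $k^{-4}\le1/(8k)$. Also $d_H(z)=d_Y(z)$ is mixed, because $z\in F$. Hence $z$ is $j$-ripe with probability at least $j/(8k)$, and Lemma~\ref{ripe} gives $|W'_j|=O(kf/j^2)$.

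Together with \eqref{sizes} this yields $\sum_{j\le k}|W'_j|=O(\sqrt kf)$, and Lemma~\ref{low} finishes the proof.
\end{proof}

With these lemmas in hand we can assemble the two subgraphs that prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We must show that $|V_1|+|B|\le kf+O(\Err)$. By Theorem~\ref{old} we have $|V_1|=O(kf)$. So if each vertex of a set $X\subset V_1$ is selected with probability at least $1/k-1/k^2$, then the expected number selected is at least $|X|/k-O(f/k)$. We use this without further comment.

Let $q=1/(k^{10}D)$ and $K=k^3/q$, and put $A=\{v\in V_1:d_W(v)\ge K\}\subset F$. A vertex of $V_1\setminus A$ either lies in $S_1\cup\dots\cup S_{k^7}$ or has between $1$ and $K$ neighbors in $W$. By \eqref{sizes} and Lemma~\ref{low},
\begin{equation}\label{split}
|V_1|\le|A|+\sum_{j=1}^k|W_j|+O(\Err).
\end{equation}

Both constructions start from the following observation. Suppose that $U\subset W_1$, $X\subset F$, and $d_U(x)\equiv1$ for all $x\in X$. Take $X'\subset X$ as in Proposition~\ref{zero}, with $d_{X'}(u)\equiv0$ for all $u\in U$. Since $F\cap S_1=\emptyset$,
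\begin{equation}\label{complete}
H(U,X):=X'\cup U\cup s_1(U)\quad\text{is good and has size at least }|X|-k^2|U|.
\end{equation}

Let $M$ be given by Lemma~\ref{matching}. Say that $U$ \emph{spoils} an edge $ab\in M$, with $a\in V_1$, if $a$ has a neighbor in $U$ or $b$ has a neighbor in $s_1(U)$. Let $\sigma(U)$ count the spoiled edges. As $b\notin N(F)$, the ends of an unspoiled edge have no neighbor in $H(U,X)$. So all unspoiled edges can be added to this good set, and
\begin{equation}\label{withM}
f\ge|X|-k^2|U|+2|M|-2\sigma(U).
\end{equation}
If $U$ is a $q$-random subset of a fixed subset of $W_1$, then each edge is spoiled with probability at most $q(k^8D+D)\le1/k$. Hence $\E\sigma(U)\le f/k$.

Now let $Y$ be a $q$-random subset of $W$, and let $T=\{v\in A:d_Y(v)\equiv1\}$. Since $d_Y(v)$ is mixed for $v\in A$, we may fix $Y$ so that
\begin{equation}\label{T}
|T|-2\sigma(Y)\ge|A|/k-O(f/k).
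\end{equation}
Define
\begin{align*}
Z&=\{z\in W_1\setminus W:d_T(z)<k^6\},\\
L&=\{s_j(z):1\le j\le k,\ z\in Z\cap W_j\},\\
Q&=\{v\in V_1:d_Z(v)\ge K\}.
\end{align*}
Note that $Q\subset F$ and $|L|=\sum_{j\le k}|Z\cap W_j|\le k|Z|$. By Lemma~\ref{heavy} we have $|T|\le f$, and by the same lemma and \eqref{split},
\begin{equation}\label{count}
|V_1|\le|A|+|L|+O(\Err).
\end{equation}

\smallskip\noindent\emph{First construction.} Let $Y'$ be a $q$-random subset of $Z$, and put
\[
U=Y\cup Y',\qquad X=\{v\in T\cup Q:d_U(v)\equiv1\}.
\]
A vertex of $T$ lies in $X$ unless it has a neighbor in $Y'$. The expected number of such exceptions is at most $qk^6|Z|\le f/k$. For $v\in Q\setminus T$ we have $d_U(v)=d_Y(v)+d_{Y'}(v)$, where the first term is fixed and the second is mixed. Since $|Q\setminus T|\ge|Q|-f$, it follows that
\[
\E|X|\ge|T|+|Q|/k-O(f/k).
\]
Moreover $k^2\E|U|=O(f/k)$ and $\E\sigma(U)\le\sigma(Y)+f/k$. Taking expectations in \eqref{withM} and applying \eqref{T}, we obtain
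\begin{equation}\label{first}
kf\ge|A|+|Q|+2k|M|-O(f).
\end{equation}

\smallskip\noindent\emph{Second construction.} Let $U$ be a new $q$-random subset of $W$, and put
\[
X=\{v\in A\setminus N(Z):d_U(v)\equiv1\}.
\]
The set $Z\cup s_1(Z)$ induces a matching. As $Z$ and $U$ are disjoint subsets of $W_1$ and $X$ avoids $N(Z)$, no vertex of this matching has a neighbor in $H(U,X)$. Their union is therefore good, and taking expectations in \eqref{complete} gives
\[
kf\ge|A\setminus N(Z)|+2k|Z|-O(f).
\]
Lemma~\ref{low}, applied to $(N(Z)\setminus Q,Z)$, shows that $|N(Z)|\le|Q|+k|Z|+O(\Err)$. The vertices of $L$ lie in $N(Z)$, and they lie outside $A$ because each has at most one neighbor in $W$. Hence $|A\cap N(Z)|\le|Q|+k|Z|-|L|+O(\Err)$. Using $k|Z|\ge|L|$, we conclude that
\begin{equation}\label{second}
kf\ge|A|-|Q|+2|L|-O(\Err).
\end{equation}

\smallskip
When we average \eqref{first} and \eqref{second}, the terms $|Q|$ cancel. By \eqref{count} and Lemma~\ref{matching},
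\[
kf\ge|A|+|L|+k|M|-O(\Err)\ge|V_1|+|B|-O(\Err).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We spread the degrees in $V_1$ evenly over many scales, so that any subset of $V_2$ is well suited to only a few of them.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $t$ large in terms of $k$ and $\ep$, and then $N$ large in terms of $t$ and $\ep$. Let $V_2=\{1,\dots,N\}$, and let $A_1,\dots,A_t$ be disjoint copies of $\{1,\dots,2^t\}^N$. Join $x\in A_i$ to $b\in V_2$ when $x_b\le2^{t-i}$. The neighborhood of a uniformly random vertex of $A_i$ is then a $2^{-i}$-random subset of $V_2$. Let $V_1$ consist of the non-isolated vertices of $A_1\cup\dots\cup A_t$, so that
\[
|V_1|\ge\bigl(1-(1-2^{-t})^N\bigr)\,t\,2^{tN}.
\]

Fix $U\subset V_2$ and put $\lambda_i=2^{-i}|U|$. Let $\pi_i$ be the proportion of $x\in A_i$ with $d_U(x)\equiv1$. Markov's inequality gives $\pi_i\le\lambda_i$, and Proposition~\ref{equi} gives $\pi_i\le1/k+e^{-4\lambda_i/k^2}$. Use the first bound when $\lambda_i\le1$, the second when $\lambda_i\ge k^2$, and $\pi_i\le1$ for the $O(\log k)$ remaining indices. This yields $\sum_i\pi_i\le t/k+O(\log k)$. Since $U$ was arbitrary,
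\[
f(G,1,k)\le N+\bigl(t/k+O(\log k)\bigr)2^{tN}.
\]
For our choice of $t$ and $N$ this is at most $(1/k+\ep)|V_1|$, and $|V_2|\le\ep|V_1|$.
\end{proof}

We close with what remains open. We have not determined whether $c(k)=(1+o_k(1))/k$: a factor of $2$ still separates Theorem~\ref{half} from the upper bound. By Theorem~\ref{main}, a sequence of graphs with $f(G,1,k)\le(1-\ep)|G|/k$ and $k\to\infty$ would need $\Omega_\ep(|G|)$ vertices of degree $e^{\Omega_\ep(k)}$ in each class. By Theorem~\ref{sharp}, no bound in terms of the size of a single class can improve the constant $1/2$.

\end{document}
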